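# Reduction of continuous symmetries by finitely many slices, without singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slice used to reduce a continuous symmetry generally has a border on which the phase velocity diverges. We show that for every compact group of orthogonal transformations, $\lceil c/2\rceil$ generic templates remove all such singularities. Here $c$ is the dimension of the reduced state space, not counting the coordinates fixed by the group. The atlas covers the entire state space, symmetric states included, and does not depend on the flow. The phase velocity and the frequency of chart changes are bounded by a fixed multiple of the flow's Lipschitz constant. With $c$ templates the reduced state is also the unique point of its group orbit closest to the current template. Both counts are optimal as functions of $c$. Often far fewer templates are needed: $O(\log n)$ explicit ones remove the singularities for $n$ Fourier modes, and one suffices for the attractor of the complex Lorenz equations.

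*Keywords:* symmetry reduction; equivariant dynamics; slices; moving frames; orbit spaces

## 1. Introduction

A turbulent flow in a periodic pipe drifts and spins while it changes shape. To see the changes of shape one removes the drift, and the method of slices [1–3] does so by shifting each state until it best matches a fixed template. Where the match degenerates, the shift varies infinitely fast, although nothing happens to the fluid. How many templates does it take to be sure that this never occurs?

Froehlich and Cvitanović [4] showed that one slice meets every group orbit. For $\mathrm{SO}(2)$ they located its singularities on an "inflection hyperplane" and computed the resulting jump. They proposed avoiding the singularities with an atlas of slices, but did not construct one. Their attempts failed near the subspace of symmetric states.

Atlases were later built numerically for the complex Lorenz attractor [5] and for trajectories of pipe flow [6]. The method now in common use is the first Fourier mode slice [7]. It resolves close passes to the border by rescaling time, and it assumes that the first mode never vanishes. In machine learning it is known that for many groups no continuous choice of orbit representatives exists [8]. Generic templates are used there to build invariants from the *values* of the best match [9]. The closest such work is that of Qaddura [10], who studies closest-point maps in order to prove local stability of these invariants at orbits of maximal dimension. To our knowledge, no earlier result provides a finite atlas with bounded phase velocity for a general compact group.

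Let $G\subset \mathrm O(d)$ be a nontrivial compact group, and put
$$c=d-\dim \mathrm{Fix}(G)-\max_x\dim Gx .$$
We prove the following.

(a) For $\lceil c/2\rceil$ generic templates, every group orbit crosses one of the slices, at its closest points, at an angle bounded away from zero. Every Lipschitz equivariant flow can then be reduced with bounded phase velocity and with a fixed time between chart changes. With $c$ templates, jumps between competing closest points are eliminated too (Section 4).

(b) Neither count can be lowered, for any value of $c$ (Section 4.1).

(c) A compact invariant set whose states have no continuous symmetry needs only $\lfloor D/2\rfloor+1$ templates, where $D$ is its Hausdorff dimension minus $\dim G$ (Section 4.2). All states of $n$ Fourier modes are covered by at most $1+\log_{3/2}n$ explicit templates (Section 4.3).

The main difficulty is that the tangent space of a group orbit is discontinuous at symmetric states, so a direct compactness argument fails. Section 3 deals with this. Standard facts used in the proofs are collected in Appendix A.

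Our running example is the one of Ref. [4], the complex Lorenz equations for $X,Y\in\mathbb C$ and $z\in\mathbb R$:
$$\dot X=\sigma(Y-X),\qquad \dot Y=(r_1-z)X-(1-ie)Y,\qquad \dot z=-bz+\mathrm{Re}(\overline XY). \tag{1}$$
The usual parameters are $r_1=28$, $b=8/3$, $\sigma=10$, $e=1/10$. The group $\mathrm{SO}(2)$ multiplies $X$ and $Y$ by a common phase and fixes the $z$-axis, so $c=3$. Two templates therefore cover the whole state space. In Section 4.4 we show that one covers the global attractor.

## 2. Slices and moving frames

The Lie algebra $\mathfrak g$ of $G$ consists of antisymmetric matrices. The tangent space of the group orbit at $x$ is $\mathfrak gx$, the stabilizer of $x$ is $G_x$, and $P_E$ is the orthogonal projector onto a subspace $E$.

For a closed subgroup $H$, call $x$ and $y$ *$H$-aligned* if
$$\langle x,y\rangle\ge\langle x,hy\rangle\qquad\text{for all }h\in H .$$
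This relation is symmetric, and it implies $y\perp\mathfrak hx$. Given a template $w$, the point $\bar x=g^{-1}x$ is a *closest point* of $Gx$ to $w$ exactly when $gw$ is $G$-aligned with $x$. It then lies in the *slice* $(\mathfrak gw)^\perp$, and $g$ is its *moving frame*.

For subspaces $E,F$ put
$$s(E,F)=\min\{|P_Ft|:\ t\in E,\ |t|=1\},\qquad s(\{0\},F)=1 .$$
This is continuous in $E$ and $F$ when their dimensions are fixed. For states we write $s(x,y)=s(\mathfrak gx,\mathfrak gy)$. Thus $s(\bar x,w)=s(x,gw)$ is the sine of the smallest angle between the group orbit and the slice. For $\mathrm{SO}(2)$ with generator $T$, and nonzero tangents,
$$s(\bar x,w)=\frac{|\langle T\bar x,Tw\rangle|}{|T\bar x|\,|Tw|},$$
which vanishes on the inflection hyperplane of Ref. [4].

When $y\perp\mathfrak gx$, the bilinear form
$$M(\xi,\eta)=\langle\xi x,\eta y\rangle,\qquad \xi,\eta\in\mathfrak g, \tag{2}$$
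is symmetric, because $M(\xi,\eta)-M(\eta,\xi)=\langle[\xi,\eta]x,y\rangle=0$. It is half the Hessian of $\xi\mapsto|e^\xi x-y|^2$ at $\xi=0$. If also $s(x,y)>0$, then
$$\ker M=\{\xi:\ \xi x=0\}. \tag{3}$$

### 2.1 Transverse crossings are isolated

We need the following statement in a form that remains valid when group orbits shrink.

**Lemma 1.** *Suppose that $\mathfrak gx_n\to E$, that $g_n$ and $g_n'$ both tend to $g\in G$, and that $g_nw$ and $g_n'w$ are orthogonal to $\mathfrak gx_n$. If $s(E,\mathfrak g\,gw)>0$, then $g_n^{-1}x_n=g_n'^{-1}x_n$ for large $n$.*

*Proof.* Choose orthonormal bases of $\mathfrak gx_n$ converging to a basis of $E$. In these bases the condition $kw\perp\mathfrak gx_n$ is a system $F_n(k)=0$ for $k\in G$. The limiting system holds at $g$. Its differential $\xi\mapsto P_E\,\xi gw$ is onto, since $s>0$.

Apply the implicit function theorem with the basis as a parameter. It gives a neighborhood of $g$ in which, for large $n$, the zero set of $F_n$ is a connected manifold $Z_n$ and $s(x_n,kw)>0$. By (3), the tangent space of $Z_n$ at $k$ is $\{\xi k:\xi x_n=0\}$, which is the tangent space of the coset $G_{x_n}k$. That coset also solves $F_n=0$, so it meets $Z_n$ in an open set. By connectedness $Z_n$ lies in one coset, and $g_n'\in G_{x_n}g_n$. ∎

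### 2.2 Motion within a slice

Say that a $C^1$ trajectory has *rate* $L>0$ if
$$|(g-1)\dot x|\le L\,|(g-1)x|\qquad\text{for all }g\in G . \tag{4}$$
For an equivariant flow $\dot x=v(x)$ we have $(g-1)\dot x=v(gx)-v(x)$. Hence (4) holds whenever $v$ is $L$-Lipschitz on each group orbit visited.

Say that $x'$ is *$\delta$-near* $x$ if
$$|(g-1)(x'-x)|\le\delta\,|(g-1)x|\qquad\text{for all }g\in G . \tag{5}$$
Letting $g\to1$ shows that (4) and (5) also hold with any $\eta\in\mathfrak g$ in place of $g-1$. By Gronwall's inequality,
$$x(\tau)\ \text{ is }\ \big(e^{L|\tau-\tau_0|}-1\big)\text{-near }\ x(\tau_0). \tag{6}$$
In particular the stabilizer is constant along the trajectory.

We now show that the angle $s$ controls the phase velocity, however small the group orbit is. For a template $w$, fix a linear map $R:\mathfrak gw\to\mathfrak g$ with $(Rt)w=t$. Fix $\lambda$ such that $\|Rt\|\,|w|\le\lambda|t|$, where $\|\cdot\|$ is the operator norm.

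**Proposition 2.** *Let $x(\tau)$ have rate $L$, and let $g_0^{-1}x(\tau_0)$ be a closest point to $w$ at which $s\ge\kappa>0$. Then for*
$$|\tau-\tau_0|\le\frac{\kappa^2}{2L(\kappa+2\lambda)}$$
*there is a $C^1$ moving frame $g(\tau)$, with $g(\tau_0)=g_0$, such that $\bar x=g^{-1}x$ is a nondegenerate local minimum of the distance to $w$ on its group orbit, and*
$$s(\bar x,w)\ge\kappa/2,\qquad \|g^{-1}\dot g\|\le 2\lambda L/\kappa .$$
*On any subinterval containing $\tau_0$ throughout which the closest point is unique, that point is $\bar x(\tau)$.*

*Proof.* Put $y=gw$ and $E=\mathfrak gx(\tau)$. The dimension of $E$ is constant. By (4), the rule
$$\langle\eta x,\beta\rangle=-\langle\eta\dot x,y\rangle\qquad(\eta\in\mathfrak g)$$
defines a vector $\beta\in E$ with $|\beta|\le L|w|$. The slice conditions $\langle\eta x,y\rangle=0$ are preserved if $P_E\dot y=\beta$.

The map $P_E:\mathfrak gy\to E$ is the adjoint of $P_{\mathfrak gy}:E\to\mathfrak gy$. So where $s=s(x,y)>0$, the equation $P_Et=\beta$ has a least-norm solution $t\in\mathfrak gy$ with $|t|\le L|w|/s$. This solution is continuous in $\tau$ and smooth in $g$. Define the frame by the differential equation $\dot g=g\,R(g^{-1}t)$. Then $\dot y=t$ and $\|g^{-1}\dot g\|\le\lambda L/s$.

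Each unit vector $\eta x/|\eta x|$ moves with speed at most $L$. Therefore $s=\min_\eta|P_{\mathfrak gw}\,g^{-1}\eta x|/|\eta x|$ changes at a rate of at most $L+2\lambda L/\kappa$ while $s\ge\kappa/2$. This gives the stated interval. The form (2) is positive semidefinite at $\tau_0$ and has constant kernel by (3), so it stays positive semidefinite.

For the last assertion, note that the set of times at which $\bar x(\tau)$ is closest is closed. Let $\tau_*$ be such a time in the subinterval, let $\tau_n\to\tau_*$, and let $k_n^{-1}x(\tau_n)$ be closest points. Along a subsequence $k_n\to k$, and uniqueness gives $k^{-1}x(\tau_*)=\bar x(\tau_*)$. After multiplying $k_n$ by a fixed element of the common stabilizer, we may assume $k_n\to g(\tau_*)$. By Lemma 1, $\bar x(\tau_n)$ is closest for large $n$. So the set is also open in the subinterval. ∎

In summary, it is enough to find templates that keep $s$ bounded below.

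## 3. Inflections and ties

A template can fail for a given group orbit in two ways: two points may tie for closest, or the orbit may touch the slice at a closest point. We first show that these failures have codimensions at least one and two. The analogous fact for cut loci is known in Riemannian geometry [11,12].

Let a compact group $H$ act orthogonally on a Euclidean space $V$, and let $u\in V$. Define two $H$-invariant semialgebraic sets:

- $Z_1$ consists of the $y\in V$ for which $\langle\cdot,y\rangle$ has more than one maximizer on $Hu$.
- $Z_2$ consists of the $y\in V$ for which some maximizer $p$ has $s(\mathfrak hp,\mathfrak hy)=0$.

**Lemma 3.** *The set $Z_k$ has codimension at least $k$ in $V$, for $k=1,2$.*

*Proof.* The convex function $y\mapsto\max_{p\in Hu}\langle p,y\rangle$ has two distinct subgradients at each point of $Z_1$. So $Z_1$ has measure zero, and hence positive codimension.

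Suppose $Z_2$ has codimension at most one. By semialgebraic choice and cell decomposition, it contains a $C^1$ hypersurface $S$ carrying $C^1$ functions $p(y)\in Hu$ and $\eta(y)\in\mathfrak h$, such that $p$ is a maximizer and $0\ne\eta p\perp\mathfrak hy$. Thus $\eta$ lies in the kernel of the symmetric form $M(\xi,\zeta)=\langle\xi p,\zeta y\rangle$. The function $\theta\mapsto\langle e^{\theta\eta}p,y\rangle$ has a maximum at $0$ with vanishing second derivative. Its third derivative must vanish too, so
$$\langle\eta^2p,y\rangle=\langle\eta^3p,y\rangle=0\qquad\text{on }S. \tag{7}$$

Fix $y\in S$. Let a prime denote the derivative along $y'\in T_yS$, and write $p'=\xi p$ with $\xi\in\mathfrak h$. Differentiating $\langle\zeta p,y\rangle=0$ for fixed $\zeta\in\mathfrak h$ gives
$$\langle\zeta p,y'\rangle=M(\xi,\zeta). \tag{8}$$
Hence $(\ker M)p$ is normal to $S$. Since $S$ is a hypersurface, $(\ker M)p=\mathbb R\,\eta p$ and $T_yS=(\eta p)^\perp$.

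We may therefore take $y'=p$. The left side of (8) then vanishes for all $\zeta$, so $\xi\in\ker M$ and $p'=a\eta p$ for some real $a$. Differentiating $\langle\eta^2p,y\rangle=0$ in this direction and using (7), we get
$$0=-2M(\eta,\eta')+a\langle\eta^3p,y\rangle+\langle\eta^2p,p\rangle=-|\eta p|^2 ,$$
a contradiction. ∎

### 3.1 Approach to a symmetric state

A nearly symmetric state is a symmetric state plus a small perturbation, and the perturbation may itself be nearly symmetric. We record one direction for each scale. This is a sequential version of the classical resolution of a group action by repeated blow-up [13].

Start with $H_1=G$ and $V_1=\mathbb R^d$. Given $H_i$ acting on $V_i$, let $W_i$ be the orthogonal complement in $V_i$ of the $H_i$-fixed vectors. Choose a unit vector $u_i\in W_i$ that is the lexicographically greatest point of $H_iu_i$, and put
$$H_{i+1}=\{h\in H_i:hu_i=u_i\},\qquad V_{i+1}=V_i\cap(\mathfrak h_iu_i)^\perp .$$
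We call any sequence $u=(u_1,\dots,u_r)$, $r\ge1$, obtained in this way a *flag*. Since $W_{i+1}\subset W_i\cap u_i^\perp$, we have $r\le d$. In Appendix A we check that
$$\text{the flags of length }r\text{ form a semialgebraic set of dimension at most }c-r. \tag{9}$$

The *tangent space* of a flag is the orthogonal sum
$$E(u)=\mathfrak h_1u_1\oplus\dots\oplus\mathfrak h_ru_r,\qquad\dim E(u)=\dim G-\dim H_{r+1}.$$
A vector $y$ is *aligned with* $u$ if it is $H_i$-aligned with $u_i$ for every $i$. Such a vector lies in every $V_i$.

For the complex Lorenz equations a flag is a direction of approach to the $z$-axis, up to rotation. For two Fourier modes, the states $(\epsilon,1)$ with $\epsilon\to0^+$ give $u_1=(0,1)$, $H_2=\mathbb Z_2$ and $u_2=(1,0)$.

**Lemma 4.** *Let $x_n\notin\mathrm{Fix}(G)$. After passing to a subsequence and moving each $x_n$ along its group orbit, there is a flag $u$ with the following properties. Whenever $x_n'$ is $\delta_n$-near $x_n$ and $\delta_n\to0$:*

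1. *$H_{r+1}$ fixes $x_n'$;*
2. *$\mathfrak gx_n'\to E(u)$;*
3. *if $y_n$ is $G$-aligned with $x_n'$, every limit point of $y_n$ is aligned with $u$.*

*Proof.* Suppose $u_1,\dots,u_{i-1}$ have been found and all $x_n$ lie in $V_i$. Put $\rho_{n,i}=|P_{W_i}x_n|$. If infinitely many of these numbers vanish, keep only those terms and stop, with $r=i-1$. This cannot happen for $i=1$.

Otherwise pass to a subsequence along which $P_{W_i}x_n/\rho_{n,i}$ converges. Apply a fixed element of $H_i$ so that the limit $u_i$ is the lexicographically greatest point of its orbit. Then move each $x_n$ by the element of $H_i$ that brings $P_{W_i}x_n/\rho_{n,i}$ closest to $u_i$. This preserves the convergence and makes $x_n\perp\mathfrak h_iu_i$, so $x_n\in V_{i+1}$. The earlier limits are unaffected, because $H_i$ fixes $u_k$ and preserves $W_k$ for $k<i$.

When the process stops, $H_{r+1}$ fixes $x_n$, and (5) gives property 1. For $h\in H_i$ we have $(h-1)x_n=(h-1)P_{W_i}x_n$, and similarly for $\eta\in\mathfrak h_i$. Together with (5), this gives
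$$\frac{(h-1)x_n'}{\rho_{n,i}}\to(h-1)u_i,\qquad\frac{\eta x_n'}{\rho_{n,i}}\to\eta u_i . \tag{10}$$
By the second limit, every vector of $E(u)$ is a limit of vectors in $\mathfrak gx_n'$. Property 1 gives $\dim\mathfrak gx_n'\le\dim E(u)$, and property 2 follows.

Finally, alignment gives $\langle(h-1)x_n',y_n\rangle\le0$ for $h\in H_i$. Dividing by $\rho_{n,i}$ and using the first limit in (10) proves property 3. ∎

### 3.2 Templates that fail for a flag

Let $B_1(u)$ be the set of templates $w$ for which there are $y\in Gw$ and $g\in G\setminus H_{r+1}$ with both $y$ and $gy$ aligned with $u$. Let $B_2(u)$ be the set of $w$ for which some $y\in Gw$ aligned with $u$ has $s(E(u),\mathfrak gy)=0$. Passing to the limit does not worsen the codimensions of Lemma 3.

**Lemma 5.** *The set $B_k(u)$ has codimension at least $k$ in $\mathbb R^d$, for $k=1,2$.*

*Proof.* Let $Z_k^i\subset V_i$ be the sets of Lemma 3 for $(H_i,V_i,u_i)$. We claim that $B_k(u)\subset\bigcup_iGZ_k^i$.

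If $y$ and $gy$ are aligned with $u$ and $g\notin H_{r+1}$, take $i$ with $g\in H_i\setminus H_{i+1}$. Then $u_i$ and $g^{-1}u_i$ are distinct maximizers of $\langle\cdot,y\rangle$ on $H_iu_i$, so $y\in Z_1^i$.

Next let $y$ be aligned with $u$, and let a nonzero vector $\sum_l t_l$, with $t_l\in\mathfrak h_lu_l$, be orthogonal to $\mathfrak gy$. Take the largest $i$ with $t_i\ne0$. The space $\mathfrak h_iy$ lies in $V_i$, which is orthogonal to $t_l$ for $l<i$. Hence $t_i\perp\mathfrak h_iy$ and $y\in Z_2^i$. This proves the claim.

Now let $Z\subset V_{l+1}$ be semialgebraic and $H_{l+1}$-invariant. The fibers of the action map $H_l\times Z\to H_lZ$ have dimension at least $\dim H_{l+1}$. Therefore
$$\dim H_lZ\le\dim Z+\dim H_l-\dim H_{l+1}=\dim Z+\dim V_l-\dim V_{l+1}.$$
So the codimension of $H_lZ$ in $V_l$ is at least that of $Z$ in $V_{l+1}$. Applying this for $l=i-1,\dots,1$ shows that $GZ_k^i$ has codimension at least $k$. ∎

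In summary, there are at most $c-1$ parameters' worth of orbits and limits of orbits, and for each of them a tangency imposes at least two conditions on the template.

## 4. Charting the whole state space

We call templates $(w_1,\dots,w_K)$ *generic* if they lie outside a certain proper algebraic subset of $\mathbb R^{Kd}$, which depends only on $G$ and $K$. Any given templates can be made generic by an arbitrarily small perturbation, so they may be chosen close to physically important patterns.

**Theorem 6.** *Let $K\ge c/2$, and let $w_1,\dots,w_K$ be generic. There are positive constants $\kappa,\delta,a,C$, depending only on $G$ and the templates, such that:*

*(i) For every $x\in\mathbb R^d$ there is an index $j$ such that, for every $x'$ that is $\delta$-near $x$, each point $\bar x$ of $Gx'$ closest to $w_j$ satisfies $s(\bar x,w_j)\ge\kappa$.*

*(ii) Every trajectory segment of rate $L$ and duration at most $a/L$ can be written as $x(\tau)=g(\tau)\bar x(\tau)$, with $g$ of class $C^1$ and $\bar x(\tau)$ in the slice of a single template $w_j$, so that*
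$$s(\bar x,w_j)\ge\kappa/2,\qquad\|g^{-1}\dot g\|\le CL .$$
*The reduced state starts at a closest point and remains a nondegenerate local minimum of the distance.*

*(iii) If $K\ge c$, one can require in addition that the closest point in (i) be unique, and that $\bar x(\tau)$ in (ii) be the unique closest point at all times.*

*Proof.* We use a dimension count of the kind familiar from generic embedding theorems [9,14]. For each length $r$, consider the semialgebraic set
$$\{(u,w_1,\dots,w_K):\ u\text{ is a flag of length }r,\ \ w_j\in B_2(u)\text{ for all }j\}.$$
By (9) and Lemma 5, its dimension is at most $c-1+K(d-2)<Kd$. Its projection to $\mathbb R^{Kd}$ therefore lies in a proper algebraic subset. So for generic templates, every flag $u$ has some $w_j\notin B_2(u)$. If $K\ge c$, then $c-1+K(d-1)<Kd$, and the same count gives some $w_j\notin B_1(u)\cup B_2(u)$.

Suppose (i) fails for $\kappa=\delta=1/n$, for every $n$. Then there are states $x_n$ and, for each $j$, states $x_{n,j}$ that are $1/n$-near $x_n$ and have a closest point $g_{n,j}^{-1}x_{n,j}$ to $w_j$ with
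$$s(x_{n,j},g_{n,j}w_j)<1/n . \tag{11}$$
No $x_n$ lies in $\mathrm{Fix}(G)$, since then the orbit of $x_{n,j}$ would be a point and $s=1$. These conditions are unchanged if $x_n$, $x_{n,j}$ and $g_{n,j}$ are multiplied on the left by a common group element. We may therefore apply Lemma 4 and obtain a flag $u$.

Choose $j$ with $w_j\notin B_2(u)$, and pass to a subsequence with $g_{n,j}\to g$. By Lemma 4, $gw_j$ is aligned with $u$, and the left side of (11) tends to $s(E(u),\mathfrak g\,gw_j)>0$. This contradiction proves (i).

Now let $K\ge c$, and suppose that (i) with uniqueness fails. For each $n$ and $j$, either (11) holds or there is a second, distinct closest point $g_{n,j}'^{-1}x_{n,j}$. Obtain $u$ as before, and choose $w_j\notin B_1(u)\cup B_2(u)$. As above, (11) fails for large $n$, so the second closest point exists. Pass to a subsequence with $g_{n,j}'\to g'$. Both $gw_j$ and $g'w_j$ are aligned with $u$, so $h=g'g^{-1}\in H_{r+1}$.

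Since $h$ fixes $x_{n,j}$, replacing $g'_{n,j}$ by $h^{-1}g'_{n,j}$ does not change the second closest point. Both frames now tend to $g$. By Lemma 1 the two closest points coincide for large $n$, a contradiction.

Finally, apply (i) at the first point of a trajectory segment and use Proposition 2. With $\lambda$ a positive constant valid for all $K$ templates, take
$$C=\frac{2\lambda}{\kappa},\qquad a=\min\Big\{\frac{\kappa^2}{2(\kappa+2\lambda)},\ \ln(1+\delta)\Big\}.$$
This proves (ii). By (6), the whole segment is $\delta$-near its first point. So for $K\ge c$ the closest point stays unique, and the last assertion of Proposition 2 completes (iii). ∎

To reduce a long trajectory, one reconsiders the choice of template once every $a/L$ units of time. At a chart change, the old and new representatives differ by a known group element. The orbit space itself is still singular at symmetric states, but those states do not force the phase velocity to be large.

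### 4.1 The counts cannot be lowered

Let $\mathrm{SO}(2)$ act on $\mathbb C^n$ by a common phase, so that $c=2n-1$. Given fewer than $n=\lceil c/2\rceil$ templates, some $x\ne0$ is Hermitian-orthogonal to all of them. Then $s=0$ along its entire group orbit, for every template. For $c=2n$, let $\mathrm{SO}(2)\times\{\pm1\}$ act on $\mathbb C^n\oplus\mathbb R$ and use the same argument. So the count $\lceil c/2\rceil$ is optimal for every $c$.

Curved slices do no better, by a classical argument [15]. Suppose $K$ invariant open sets cover $S^{2n-1}$, each with a continuous moving frame. An invariant partition of unity combines the frames into an odd map $S^{2n-1}\to\mathbb C^K\setminus\{0\}$, and the Borsuk–Ulam theorem gives $K\ge n$. In particular, for $n\ge2$ the charts cannot be glued into one continuous choice of representative. Chart changes are unavoidable.

For uniqueness, let $G=\{\pm1\}$ act on $\mathbb R^c$. With fewer than $c$ templates, some $x\neq0$ is orthogonal to all of them, and $x$ ties with $-x$ for each. So the count $c$ is optimal too.

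Even $\mathrm{SO}(2)$ can require $c-1$ templates for (iii). Let it act on $\mathbb C^n$, $n\ge2$, with weights $(2,1,\dots,1)$. Take $x=(1,\epsilon q)$ with $q\in S^{2n-3}$ and $\epsilon$ small. A template whose first coordinate is zero has $s\le\epsilon/2$ and is of no use. For any other template, the overlap with the rotated state has the form
$$\gamma\cos2(\theta-\alpha)+\epsilon\,\mathrm{Re}\big(e^{i\theta}\ell(q)\big),$$
with $\gamma>0$ and $\ell$ linear. The difference between its maxima near $\alpha$ and near $\alpha+\pi$ is continuous and odd in $q$. If $K\le2n-3=c-2$, the Borsuk–Ulam theorem gives a $q$ at which all these templates have a tie.

### 4.2 Charting an attractor

For a discretized fluid $c$ is enormous, but the attractor may have modest dimension.

**Theorem 7.** *Let $A\subset\mathbb R^d$ be compact and $G$-invariant, and let all its points have finite stabilizers. Suppose $2K>\dim_HA-\dim G$. For Lebesgue almost every choice of $K$ templates there is $\kappa>0$ such that each $x\in A$ has a template for which $s\ge\kappa$ at all closest points. Consequently Theorem 6(ii) holds for trajectories in $A$.*

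*Proof.* For $x_0\in A$, the map $(\xi,q)\mapsto e^\xi q$, with $q\in x_0+(\mathfrak gx_0)^\perp$, is a local diffeomorphism at $(0,x_0)$. So $A$ is covered by finitely many sets $G\Sigma$, with $\Sigma\subset A$ and $\dim_H\Sigma\le\dim_HA-\dim G$.

Let $Z_2(q)$ be the set of Lemma 3 for $(G,\mathbb R^d,q)$. The set
$$I=\{(q,w_1,\dots,w_K):\ w_j\in Z_2(q)\text{ for all }j\}$$
is semialgebraic, and its fibers over $q$ have dimension at most $K(d-2)$. Split it into $C^1$ cells on which the projection to $q$ has constant rank. By the rank theorem, the part of $I$ above $\Sigma$ is a countable union of Lipschitz images of sets $\Sigma'\times Q$, where $\Sigma'\subset\Sigma$ and $Q$ is a cube of dimension at most $K(d-2)$. Its Hausdorff dimension is thus at most $\dim_H\Sigma+K(d-2)<Kd$, and its projection to $\mathbb R^{Kd}$ is null.

For all other templates, each $x\in A$ has a $j$ for which $s>0$ at all closest points. The space $\mathfrak gx$ is continuous on $A$, and limits of closest points are closest points. Compactness therefore gives a uniform $\kappa$, and Proposition 2 applies. ∎

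The sphere $S^{2n-1}$ of Section 4.1 shows that the strict inequality is needed.

An attractor of a PDE that does contain symmetric states can be treated by Theorem 6, provided it lies on an inertial manifold. Let $P$ be an orthogonal projector of finite rank that commutes with $G$, with $G$ acting faithfully on its range. Suppose that on the global attractor $Px$ obeys a Lipschitz ODE, as it does for the Kuramoto–Sivashinsky equation [16]. Both $Px(\tau)$ and $gPx(\tau)$ solve this ODE, so $Px(\tau)$ satisfies (4). For templates in the range of $P$, the states $x$ and $Px$ have the same moving frames. Thus $\lceil\frac12\operatorname{rank}P\rceil$ templates reduce the entire attractor with bounded phase velocity.

### 4.3 An explicit atlas for Fourier modes

Let $\mathrm{SO}(2)$ act on $\mathbb C^n$ by $x_m\mapsto e^{im\theta}x_m$, for $m=1,\dots,n$. The obvious way to complete the first Fourier mode slice is to use one template per mode, which takes $n$ templates and gives $s\ge n^{-1/2}$. Exponentially fewer templates achieve the same angle, up to a constant factor.

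Split the modes into the bands
$$I_j=\{m\le n:\ (3/2)^j\le m<(3/2)^{j+1}\},\qquad j\ge0,$$
and discard the empty ones. At most $1+\log_{3/2}n$ bands remain. Let $w_j$ have components $1/m$ for $m\in I_j$ and zero elsewhere, and let $x^{(j)}$ be the part of $x$ in band $j$.

**Theorem 8.** *For $x\ne0$, let $j$ maximize $|Tx^{(j)}|^2/|I_j|$. Then every closest point to $w_j$ satisfies*
$$s(\bar x,w_j)\ge\frac1{4\sqrt n}.$$
*Conversely, for any $K$ templates there is a nonzero group orbit along which $s\le\sqrt{8\ln(15Kn)/n}$ for every template.*

The proof is in Appendix B. Proposition 2 then gives the conclusion of Theorem 6(ii) with explicit constants.

### 4.4 One slice for the complex Lorenz attractor

Ref. [4] did not find a good two-slice atlas for (1), and Ref. [5] found one numerically. In fact a single slice is enough. The reason is that the attractor lies on one side of a quadric. Bounding surfaces of this kind were found by Toronov and Derbov [17].

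**Proposition 9.** *Let $\sigma\ge1$ and $e\ge0$, and take the template $(X,Y,z)=(1,i,0)$. At every point of the global attractor of (1) off the $z$-axis, the closest point is unique, $s\ge1/\sqrt2$, and*
$$|\dot\theta|^2\le\sigma^2+(r_1-z)^2+(\sigma+e)^2+1 .$$

*Proof.* Put $Q=\mathrm{Im}(\overline XY)$. From (1),
$$\dot Q=-(\sigma+1)Q+e\,\mathrm{Re}(\overline XY),\qquad \tfrac{d}{d\tau}|X|^2=2\sigma\big(\mathrm{Re}(\overline XY)-|X|^2\big).$$
Hence $U=Q-e|X|^2/(2\sigma)$ satisfies
$$\dot U=-(\sigma+1)U+\frac{e(\sigma-1)}{2\sigma}|X|^2\ \ge\ -(\sigma+1)U .$$
On any trajectory that is bounded in backward time it follows that $U\ge0$, and so $Q\ge0$.

The Hermitian overlap with the template is $\Psi=X-iY$, and
$$|\Psi|^2=|X|^2+|Y|^2+2Q\ge|X|^2+|Y|^2 .$$
The unique closest point is the one with $\Psi>0$. There $s=|\Psi|/\sqrt{2(|X|^2+|Y|^2)}\ge1/\sqrt2$. The frame angle is $\theta=\arg\Psi$, and
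$$\dot\Psi=-\big(\sigma+i(r_1-z)\big)X+(\sigma+e+i)Y .$$
The bound follows from $|\dot\theta|\le|\dot\Psi|/|\Psi|$ and the Cauchy–Schwarz inequality. ∎

## 5. What remains to be done

A finite atlas free of singularities, as sought in Ref. [4], exists for every compact group. Its templates need not be chosen cleverly, and the worst-case number of them is exactly $\lceil c/2\rceil$. The charts overlap, and Section 4.1 shows that in general they cannot be trimmed and joined into one continuous section.

Several questions are left open. The constant $\kappa$ of Theorems 6 and 7 comes from compactness, and we have explicit values only in Sections 4.3 and 4.4. For a particular representation the least number of templates can be far below $\lceil c/2\rceil$, and we do not know whether order $\log n$ is necessary for $n$ Fourier modes. Finally, the proofs use compactness of $G$, so they do not cover the Euclidean group that governs spiral waves.

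## Appendix A. Semialgebraic sets and the number of flags

A compact subgroup of $\mathrm O(d)$ is a real algebraic set. We use the following properties of semialgebraic sets [18,19].

- Sets defined from semialgebraic sets by first-order formulas are semialgebraic. This covers the flags, the sets $Z_k$ and $B_k$, and their dependence on parameters.
- A semialgebraic family of nonempty sets has a semialgebraic choice function.
- A semialgebraic set splits into finitely many $C^1$ cells on which given semialgebraic maps are $C^1$ and of constant rank.
- Semialgebraic maps do not increase dimension. If all nonempty fibers have dimension at most (at least) $k$, the dimension of the domain is at most (at least) that of the image plus $k$.
- A semialgebraic set of positive codimension lies in a proper algebraic subset.

We also use the slice theorem for compact groups [20]. Let $H$ act orthogonally on $W$, let $u$ be a unit vector, and put $N=W\cap(\mathfrak hu)^\perp$. A neighborhood of $Hu$ is then equivariantly diffeomorphic to $H\times_{H_u}N$, and there are finitely many orbit types. Let $f$ be the dimension of the $H_u$-fixed subspace of $N$. It follows that the orbits in the unit sphere of the same type as $u$ form a manifold of dimension $f-1$. It also follows that the least codimension of an $H$-orbit in $W$ equals that of an $H_u$-orbit in $N$.

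To prove (9), let $c_i$ be the least codimension of an $H_i$-orbit in $W_i$, so that $c_1=c$. Apply the facts above to $(H_1,W_1,u_1)$. The space $N$ is the sum of its $H_2$-fixed part and $W_2$, so $c_2=c-f$.

The admissible vectors $u_1$ of a given orbit type form a semialgebraic set with one point in each orbit. This set maps continuously and injectively into a manifold of dimension $f-1$, so its dimension is at most $f-1$. By induction on the length, applied to $(H_2,V_2)$, the continuations $(u_2,\dots,u_r)$ form a set of dimension at most $c_2-(r-1)$. For $r=1$ this is just the statement $0\le c_2$. The total is at most
$$(f-1)+(c-f)-(r-1)=c-r,$$
which proves (9).

## Appendix B. Narrow-band templates

We prove Theorem 8. Fix a band with $x^{(j)}\neq0$, and put $\omega=\frac54(3/2)^j$, so that $|m-\omega|\le\omega/5$ on $I_j$. The overlap of the shifted state with $w_j$ is
$$f(\theta)=\mathrm{Re}\big(e^{i\omega\theta}A(\theta)\big),\qquad A(\theta)=\sum_{m\in I_j}\frac{x_m}{m}\,e^{i(m-\omega)\theta}.$$
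Let $\mu=\max|A|$. Bernstein's inequality [21] states that an exponential sum with frequencies in $[-\nu,\nu]$ satisfies $\sup|A'|\le\nu\sup|A|$. Hence $|A'|\le\omega\mu/5$ and $|A''|\le\omega^2\mu/25$, and
$$|f''+\omega^2f|\le2\omega|A'|+|A''|\le\tfrac{11}{25}\,\omega^2\mu . \tag{12}$$

Let $A(\theta_1)=\mu e^{i\phi}$. Choose $\theta_2$ within $\pi/\omega$ of $\theta_1$ such that $e^{i\omega\theta_2}=e^{-i\phi}$. The function $\mathrm{Re}(e^{-i\phi}A)$ is maximal at $\theta_1$, so Taylor's formula gives
$$\max f\ge f(\theta_2)=\mathrm{Re}\big(e^{-i\phi}A(\theta_2)\big)\ge\mu\Big(1-\frac{\pi^2}{50}\Big)\ge\tfrac45\,\mu .$$
By (12), at every global maximum of $f$ we have
$$\langle T\bar x,Tw_j\rangle=-f''\ge\tfrac9{25}\,\omega^2\mu .$$

By Parseval's identity and $m\le6\omega/5$,
$$\mu\ge\Big(\sum_{m\in I_j}\frac{|x_m|^2}{m^2}\Big)^{1/2}\ge\frac{25}{36\,\omega^2}\,|Tx^{(j)}| .$$
So $\langle T\bar x,Tw_j\rangle\ge|Tx^{(j)}|/4$. We have $|Tw_j|^2=|I_j|$, and the band chosen in the theorem has $|Tx^{(j)}|^2/|I_j|\ge|Tx|^2/n$. This proves the lower bound on $s$.

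The converse is the usual Salem–Zygmund argument with random signs. Templates equal to zero have $s=0$ and can be ignored. Take $x_m=\pm1/m$ with independent fair signs, so that $|Tx|=\sqrt n$. For each template, $\langle Te^{\theta T}x,Tw_j\rangle/|Tw_j|$ is a real trigonometric polynomial of degree at most $n$. By Hoeffding's inequality, its modulus at a given $\theta$ exceeds $t$ with probability at most $2e^{-t^2/2}$.

Take $t^2=2\ln(15Kn)$. By the union bound, some choice of signs keeps all $K$ polynomials at most $t$ in modulus at $7n$ equally spaced angles. By Bernstein's inequality they are then at most $2t$ everywhere. Hence $s\le2t/\sqrt n$ along the whole group orbit. ∎
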